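\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\emp}{\varnothing}

\begin{document}

\title[Optimal surgery descriptions of Berge knots]{Optimal surgery descriptions and volume bounds for ten families of Berge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker described ten of Berge's twelve families of knots by surgery on the minimally twisted five chain link, and so bounded their volumes by $10.149\ldots$. We describe six of these families on a four chain link and the other four on one link of three components. This determines the least upper bound for the volumes in each family; for all ten together it is $8.40\ldots$. We also show that no link with fewer than five components describes all ten families.
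\end{abstract}

\maketitle

\section{Introduction}

Berge \cite{berge} sorted his knots with lens space surgeries into twelve families. Families (I)--(VI) come from knots in solid tori, families (VII) and (VIII) lie on genus one fibers, and families (IX)--(XII) are called sporadic. Baker \cite{bakerII} proved that the knots in (I)--(VI) and (IX)--(XII) have surgery descriptions on the minimally twisted five chain link (MT5C). The hyperbolic ones therefore have smaller volume than its exterior $M_5$, and $\vol(M_5)=10.149\ldots$. We find the optimal form of both statements.

Here a knot has a \emph{surgery description} on a link $L$ if its exterior is homeomorphic, with either orientation, to a Dehn filling of the exterior of $L$. We say that $L$ \emph{describes} a family if every knot of the family has a surgery description on $L$. The link may lie in any closed orientable $3$-manifold.

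Three fillings of $M_5$ will appear. Filling one cusp along $-1$ gives the exterior $M_4$ of the four chain link $8^4_2$. Filling a cusp of $M_4$ along $-1$ gives the magic manifold $M_3$, the exterior of the three chain link $6^3_1$. Finally, let $W$ be obtained from $M_5$ by filling two adjacent components of the chain along $3$ and $4$.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item The four chain link $8^4_2$ describes families \textup{(I)--(VI)}, and the three chain link $6^3_1$ describes family \textup{(VI)}.
\item The manifold $W$ is the exterior of a hyperbolic three component link in $S^3$ which describes families \textup{(IX)--(XII)}.
\item A link describing one of \textup{(III)}, \textup{(IV)}, \textup{(V)} has at least four components. A link describing \textup{(VI)}, or one of \textup{(IX)--(XII)}, has at least three. A hyperbolic link attaining the minimum has exterior $M_4$, $M_3$, or $W$ respectively.
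\item A link describing all of \textup{(I)--(VI)} and \textup{(IX)--(XII)} has at least five components.
\end{enumerate}
\end{mainthm}

Families (I) and (II) consist of torus knots and cables. For the others our descriptions give sharp volume bounds. Write $\voct$ for the volume of the regular ideal octahedron.

\begin{maincor}
The supremum of the volumes of the hyperbolic knots in a family is
\[
\begin{array}{ll}
\vol(M_4)=2\voct=7.327\ldots & \text{for each of \textup{(III)}, \textup{(IV)}, \textup{(V)}},\\[2pt]
\vol(M_3)=5.333\ldots & \text{for \textup{(VI)}},\\[2pt]
\vol(W)=8.40\ldots & \text{for each of \textup{(IX)}, \textup{(X)}, \textup{(XI)}, \textup{(XII)}}.
\end{array}
\]
No family attains its supremum. In particular $\vol(W)$ is the best possible bound for the ten families.
\end{maincor}

An exact formula for $\vol(W)$ is given in \eqref{eq:vol}. The sporadic families need fewer components than (III)--(V) but reach larger volumes, and this is what forces the fifth component in part (4).

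The descriptions are constructed in \S\ref{sec:desc}, the Corollary is proved in \S\ref{sec:vol}, and parts (3) and (4) are proved in \S\ref{sec:min}. Baker starts from Berge's diagrams and applies Kirby calculus. We go the other way: we write down fillings and identify them by Berge's theorem that the dual knot is determined by its homology class. We do not use Baker's surgery coefficients, although ours may well agree with his up to symmetries and blow-downs. The symmetries and the triangulation of $M_5$ are taken from Martelli, Petronio and Roukema \cite{MPR}, who take the triangulation from Dunfield and Thurston \cite{DT}.

The closest earlier reductions of Baker's link that we know are those of Baker, Doleshal and Hoffman \cite{BDH} and of Audoux, Lecuona and Roukema \cite{ALR}. They show that a hyperbolic knot which comes from $M_5$ and has \emph{two} lens space surgeries already comes from $M_3$. In a related direction, Deruelle, Miyazaki and Motegi \cite{DMM} obtain Berge's surgeries from surgeries on torus knots by successive twists.

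No link describes family (VII) or (VIII), because their volumes are unbounded \cite{bakerI}. Among Berge knots with descriptions on the MT5C, it is members of these two families whose volumes approach $\vol(M_5)$; see Remark~\ref{rem:78}.

\section{Surgery descriptions}\label{sec:desc}

\subsection{Conventions}
Homeomorphisms may reverse orientation. As in \cite{MPR}, $M_n(\alpha_1,\dots,\alpha_n)$ is the filling of $M_n$ with the components taken in cyclic order and the slopes in meridian-longitude coordinates. An entry $\emp$ leaves a boundary torus unfilled. We use the following facts from \cite[\S1]{MPR}. The manifolds $M_3$, $M_4$, $M_5$ are hyperbolic. Dihedral permutations of the slopes on $M_5$, and cyclic permutations of the slopes on $M_4$, are induced by symmetries. Moreover
\begin{align}
M_5(\alpha_1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)&\cong M_5\bigl(\tfrac1{\alpha_2},\tfrac1{\alpha_1},1-\alpha_3,\tfrac{\alpha_4}{\alpha_4-1},1-\alpha_5\bigr),\label{eq:swap}\\
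M_5(-1,\alpha_2,\alpha_3,\alpha_4,\alpha_5)&\cong M_4(\alpha_2+1,\alpha_3,\alpha_4,\alpha_5+1).\label{eq:down}
\end{align}
The first is induced by a symmetry of $M_5$ transposing two cusps, and the second is a blow-down.

Let $C(\alpha_1,\dots,\alpha_n)$ denote surgery on the open chain of $n$ unknots. The exterior of the open chain of three unknots is a pair of pants times a circle, with fiber slopes $0,\infty,0$. Filling one torus along a slope at distance one from the fiber gives $T^2\times I$. A second filling then gives a solid torus, and a third gives a manifold with a genus one Heegaard splitting. The order of $H_1\bigl(C(\frac{r_1}{s_1},\frac{r_2}{s_2},\frac{r_3}{s_3})\bigr)$ is the absolute value of
\begin{equation}\label{eq:det}
r_1r_2r_3-r_1s_2s_3-s_1s_2r_3,
\end{equation}
with $0$ meaning infinite order.

Filling along $\infty$ deletes a component. We also need one further slope on each of $M_4$ and $M_5$:
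\begin{align}
M_4(\infty,x,c,y)&=C(x,c,y), & M_4(1,x,c,y)&\cong C\bigl(2-x,\tfrac c{c-1},2-y\bigr),\label{eq:four}\\
M_5(\infty,x,b,c,y)&=C(x,b,c,y), & M_5(0,x,b,c,y)&\cong C\bigl(1-b,\tfrac c{c-1},1-y,\tfrac1x\bigr).\label{eq:five}
\end{align}
The last of these is immediate from \eqref{eq:swap}. For the second, \eqref{eq:down} and \eqref{eq:swap} give
\[
M_4(c,y,1,x)\cong M_5(-1,c-1,y,1,x-1)\cong M_5\bigl(\tfrac1{c-1},-1,1-y,\infty,2-x\bigr).
\]
This is $C(2-x,\frac1{c-1},-1,1-y)$, in which we blow down the $-1$.

The product $\epsilon$ of the five consecutive linking numbers of the MT5C does not depend on how the components are oriented. The linking matrix of $M_5(0,1,0,0,0)$ has determinant $1+2\epsilon$. By \eqref{eq:five} this manifold is the homology sphere $C(1,0,1,1)$, so $\epsilon=-1$. We orient the MT5C so that all five linking numbers are $-1$.

\subsection{Recognizing Berge knots}
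A knot in a lens space is a \emph{$(1,1)$-knot} if it can be made to meet each Heegaard solid torus in one boundary parallel arc. We say that a knot in $S^3$ \emph{has data $(p,w)$} if an integral surgery on it gives a lens space of order $p\geq1$ in which the dual knot is a $(1,1)$-knot homologous to $\pm w$ times the core of a Heegaard solid torus.

\begin{lemma}[Berge]\label{lem:data}
Two knots with the same data have homeomorphic exteriors.
\end{lemma}

\begin{proof}
A $(1,1)$-knot with an integral surgery to $S^3$ is a simple knot, and each homology class in a lens space contains just one simple knot \cite[Theorems 2 and 3]{berge}; see also \cite[\S1]{greene}. Let $Y$ be the lens space and $J$ the core. The dual knot has self-linking $\pm1/p$ in $\Q/\Z$, so $w^2\operatorname{lk}(J,J)=1/p$ for a suitable orientation of $Y$. Hence the data determine $\operatorname{lk}(J,J)$. Together with $p$, this number determines the pair $(Y,J)$. The data therefore determine $Y$ together with the class of the dual knot, up to sign and homeomorphism.
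\end{proof}

Berge computed the data of his knots in \cite{berge}. Rasmussen \cite[\S6.2]{ras} tabulated them, and the table is reproduced in \cite[\S1.2]{greene}. Table~\ref{tab:data} is that table with its parameter $k>0$ replaced by $w=\pm k$, which merges its subcases (a) and (b).

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{family} & w & p\\ \hline
\text{(I)} & \gcd(m,w)=1 & p=|mw+1|\\
\text{(II)} & \gcd(m,w)=2 & p=|mw+1|\\
\text{(III)} & w=de+1,\ d\text{ odd} & p\equiv\pm e(2w+1) \pmod{w^2}\\
\text{(IV)} & 2w=de+1 & p\equiv\pm e(w+1) \pmod{w^2}\\
\text{(V)} & w=de+1,\ d\text{ odd} & p\equiv\pm d(w-1) \pmod{w^2}\\
\text{(VI)} & w=-2d+1,\ d\text{ odd} & p\equiv\pm d(w-1) \pmod{w^2}\\
\text{(IX), (XII)} & w=11j+2 & p=22j^2+9j+1\\
\text{(X), (XI)} & w=11j+3 & p=22j^2+13j+2
\end{array}
\]
\caption{Data of Berge knots. All parameters are integers and $w\neq0$. Families (IX), (X) have $j\geq0$, and (XI), (XII) have $j<0$.}
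\label{tab:data}
\end{table}

Row (VI) is the case $e=-2$ of row (V), and we have taken it directly from \cite{berge}. There $|w|=2A+1$ with $A>2$ even, and $p\equiv\pm(A+|w|(A-1))=\pm(2A^2-1)$ modulo $w^2$. This agrees with the table for $d=A+1$, since $(2A^2-1)+2d^2=w^2$.

Every knot in the ten families has data as listed. Conversely, in rows (III)--(VI) all sufficiently large $d$ and $e$ of the required parities occur, with every $p>0$ in the indicated residue classes.

\subsection{Knots in solid tori}
Fix two of the slopes $x,c,y$ in \eqref{eq:four} and write the third as a variable $r/s$. Applying \eqref{eq:det} to the two chains in \eqref{eq:four} gives linear forms $F_\infty(r,s)$ and $F_1(r,s)$. Call the fixed slopes \emph{admissible} if, in each of the two chains, one of the fixed entries is at distance one from the fiber.

\begin{lemma}\label{lem:solid}
Suppose that the fixed slopes are admissible and $\det(F_\infty,F_1)=\pm w^2\neq0$. If one of $|F_\infty(r,s)|$, $|F_1(r,s)|$ equals $1$ and the other equals $p\geq1$, then $M_4(\emp,x,c,y)$ is the exterior of a knot in $S^3$ with data $(p,w)$.
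\end{lemma}

\begin{proof}
Leave the variable torus unfilled. By admissibility, filling the first torus along $\infty$ and along $1$ gives solid tori $V_\infty$ and $V_1$. The numbers $|F_\infty(r,s)|$ and $|F_1(r,s)|$ are the distances from $r/s$ to their meridians. So the two meridians are at distance $w^2$.

Now $V_1$ is an integral surgery on a knot in $V_\infty$, say of winding number $\omega$ and with meridian $\mu$. The group $H_1(V_1)\cong\Z$ is generated by $\mu$ and a longitude $\ell$ of $V_\infty$, with one relation $h\mu+\omega\ell=0$, where $h\in\Z$. Hence $\mu$ is $\pm\omega$ times a generator. The dual knot is isotopic to $\mu$, so it also has winding number $\pm\omega$. The meridian of $V_\infty$ is homologous to $\omega\mu$, so $\omega^2=w^2$.

By Gabai \cite{gabai89}, a knot in a solid torus which is not contained in a ball and has a nontrivial solid torus surgery is a $0$- or $1$-bridge braid. This applies to both knots. After filling along $r/s$, each of $V_\infty$ and $V_1$ is a Heegaard solid torus, and the knot it contains is a $(1,1)$-knot homologous to $\pm w$ times its core. One of the two closed manifolds is $S^3$ and the other is a lens space of order $p$.
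\end{proof}

Gabai's theorem is used in the same way in \cite[\S1.3]{BDH}. Note that the two forms in the lemma are primitive. As $(r,s)$ runs over the solutions of $F_\infty=1$, the value of $F_1$ runs over a whole residue class modulo $w^2$, and likewise with the forms exchanged. So for (III)--(VI) it is enough to compute these classes.

\subsection{Type (I)}
Choose $r_0,v$ with $wr_0+vm=1$ and take $(x,c,y)=(r/s,\,w/v,\,\infty)$. This is admissible because $y=2-y=\infty$. The forms are
\[
F_\infty=wr-vs,\qquad F_1=ws-F_\infty,
\]
with determinant $w^2$. At $(r,s)=(r_0,-m)$ they equal $1$ and $-(mw+1)$.

\subsection{Type (II)}
Write $w=2v$ and $m=-2s_0$, and choose $r_0,u$ with $vr_0+us_0=1$. Take $(x,c,y)=(r/s,\,0,\,u/v)$. This is admissible because $c=c/(c-1)=0$. Up to sign the forms are
\[
F_\infty=vr+us,\qquad F_1=4vs-F_\infty,
\]
with determinant $4v^2=w^2$. At $(r_0,s_0)$ they equal $1$ and $-(mw+1)$.

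\subsection{Types (III), (V) and (VI)}
Write $d=2n+1$ and $w=de+1$, and take
\[
(x,c,y)=\Bigl(\frac rs,\ e+1,\ \frac dn\Bigr).
\]
This is admissible because $c$ is an integer and $2-y=-1/n$. The forms are
\[
F_\infty=(w+n)r-ds,\qquad F_1=(en+e+1)r-(w+1)s.
\]
Their determinant is $-w^2$, and $dF_1-(w+1)F_\infty=-w^2r$. Modulo $w^2$ the inverse of $d$ is $-e(w+1)$ and the inverse of $w+1$ is $1-w$. Hence
\[
F_1\equiv-e(2w+1)F_\infty,\qquad F_\infty\equiv-d(w-1)F_1\pmod{w^2}.
\]
The solutions of $F_\infty=1$ give all the data of type (III), and those of $F_1=1$ give all the data of type (V). For type (VI) we have $e=-2$. Then $c=-1$, so the knot exterior is a filling of $M_3$.

\subsection{Type (IV)}
Here $d$ and $e$ are both odd. Write $d=2n+1$ and $e=2a-1$, so that $w=ad-n$, and take
\[
(x,c,y)=\Bigl(\frac1a,\ \frac rs,\ \frac dn\Bigr).
\]
This is admissible because $x=1/a$ and $2-y=-1/n$. The forms are
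\[
F_\infty=dr-(w+2n)s,\qquad F_1=(1-w)r+(w-1-e)s.
\]
Their determinant is $-w^2$, and $dF_1-(1-w)F_\infty=-w^2s$. Modulo $w^2$ the inverse of $d$ is $-e(2w+1)$. Hence $F_1\equiv-e(w+1)F_\infty\pmod{w^2}$, and the solutions of $F_\infty=1$ give all the data of type (IV).

\subsection{Sporadic knots}\label{subsec:spor}
Label the components of the MT5C by $L_0,\dots,L_4$ in cyclic order, with meridians $\mu_0,\dots,\mu_4$.

\begin{lemma}\label{lem:oneone}
Let $b,c,j\in\Z$ and let $r/s$ be any slope. Then $Y=M_5(\infty,r/s,b,c,-j)$ has a genus one Heegaard splitting, with $\mu_4$ as a core, in which $L_0$ is a $(1,1)$-knot. Moreover
\[
[L_0]=\bigl((bc-1)j+b-1\bigr)\mu_4,\qquad |H_1(Y)|=\bigl|r\bigl((bc-1)j+b\bigr)-s(cj+1)\bigr|.
\]
\end{lemma}

\begin{proof}
The component $L_0$ bounds a disk which meets the rest of the link in one point of $L_1$ and one point of $L_4$. Join these points by an arc $\delta$ in the disk. Then $L_0$ is a band sum of $\mu_1$ and $\mu_4$ along $\delta$.

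Identify the exterior of the Hopf link $L_2\cup L_3$ with $T^2\times[-2,2]$ so that $L_1$ is a meridian of $L_2$ at level $-1$, $L_4$ is a meridian of $L_3$ at level $1$, and $\delta$ is vertical. (The twisting of the chain only affects the twisting of the band about $\delta$.) After the integral surgeries on $L_2$ and $L_3$, the curve $L_1$ is a longitude of the solid torus below level $-1$, and $L_4$ is a longitude of the solid torus above level $1$. So the exterior $E$ of $L_1\cup L_4$ is now a product $T^2\times I$ in which $\delta$ is vertical.

The knot $L_0$ consists of two monotone arcs in $E$ and one arc in each component of $\partial E$. The middle torus of $E$ is therefore a Heegaard torus of $Y$ which cuts $L_0$ into two boundary parallel arcs. Since the surgery on $L_4$ is integral, $\mu_4$ is a core.

The surgeries on $L_4$, $L_3$, $L_2$ give in turn
\[
\mu_3=-j\mu_4,\qquad \mu_2=-(cj+1)\mu_4,\qquad \mu_1=-\bigl((bc-1)j+b\bigr)\mu_4
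\]
in $H_1(Y)$. The remaining relation is $r\mu_1=s\mu_2$, and $[L_0]=-\mu_1-\mu_4$.
\end{proof}

For $(b,c)=(3,4)$ or $(4,3)$ and $j\in\Z$, consider
\[
M_5\bigl(\emp,\ j+\tfrac12,\ b,\ c,\ -j\bigr).
\]
By \eqref{eq:five} and a slam-dunk, its filling along $0$ is
\[
C\bigl(1-b,\tfrac c{c-1},j+1,\tfrac2{2j+1}\bigr)\cong C\bigl(1-b,\tfrac c{c-1},\tfrac12\bigr).
\]
This is $C(-2,\frac43,\frac12)$ or $C(-3,\frac32,\frac12)$. Both have genus one splittings, since $\frac12$ is at distance one from the fiber. Both are homology spheres by \eqref{eq:det}, so both are $S^3$. By Lemma~\ref{lem:oneone} we have the exterior of a knot in $S^3$ with data
\[
p=22j^2+(11+2b-2c)j+b-2,\qquad w=11j+b-1.
\]
These are the last two rows of Table~\ref{tab:data}. A reflection of the chain exchanges $(3,4)$ with $(4,3)$, so all these exteriors are fillings of $W=M_5(\emp,\emp,3,4,\emp)$. In particular $W$ is the exterior of a three component link in $S^3$.

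\subsection{Summary}
By Lemmas~\ref{lem:data} and \ref{lem:solid}, the fillings above include the exteriors of all the knots in the ten families. This proves parts (1) and (2) of the Theorem, except for the hyperbolicity of $W$.

Say that a sequence of knots \emph{converges to} a manifold $N$ if their exteriors are obtained from $N$ by filling all but one fixed boundary torus, and on each filled torus the slopes used are pairwise distinct.

\begin{prop}\label{prop:conv}
Each of \textup{(III)}, \textup{(IV)}, \textup{(V)} contains a sequence converging to $M_4$. Family \textup{(VI)} contains one converging to $M_3$. Each of \textup{(IX)--(XII)} contains one converging to $W$.
\end{prop}

\begin{proof}
In (III)--(V) let $d$ and $e$ increase to infinity, and in (VI) let $d$ increase to infinity. At each step infinitely many slopes $r/s$ are available, and we choose one not used before. In (IX)--(XII) let $j$ tend to $+\infty$ or to $-\infty$.
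\end{proof}

\begin{remark}\label{rem:78}
The same computation applies to $M_5(\emp,j,b,c,-j)$ for integers with $b+c\in\{1,3\}$. The filling along $0$ is $C(1-b,\frac c{c-1},1)=S^3$, and the data are $p=|(bc-1)j^2+(b-c)j-1|$ and $w=(bc-1)j+b-1$. Then
\[
\pm(bc-1)p=w^2+(2-b-c)(w+1).
\]
So $p$ divides $w^2+w+1$ or $w^2-w-1$, which are the conditions for (VII) and (VIII) in \cite[\S1.2]{greene}. Letting $j$ and $b$ grow gives sequences in these two families converging to $M_5$. Compare the chain link descriptions in \cite{bakerI}.
\end{remark}

\section{Volumes}\label{sec:vol}

We construct the hyperbolic structure on $W$ by solving Thurston's equations \cite[Chapter 4]{thurston}, \cite{NZ} exactly. The letters used for parameters in \S\ref{sec:desc} are reused here.

\subsection{The triangulation}
Remove the vertices from the boundary of a $4$-simplex. The interior of $M_5$ is the double cover of what remains, branched along the ten edges. The symmetries used in \S\ref{sec:desc} are induced by permutations of the vertices \cite[\S\S1.1--1.2]{MPR}.

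The tetrahedron opposite a vertex $A$ has two lifts $T_A^+$ and $T_A^-$. We may label them so that $T_A^+$ is glued to $T_B^-$ for all $B\neq A$, since this rule has nontrivial monodromy around every edge. The triangulation has ten tetrahedra and ten edges. The edge $AB$ lies in the six tetrahedra $T_C^\pm$ with $C\neq A,B$. Write $T_C^\pm(AB)$ for the shape parameter of $T_C^\pm$ at $AB$.

At the cusp $A$, a partition $\{B,C\mid D,E\}$ of the other four vertices determines a slope. It is represented by the curve running through $T_B^+,T_E^-,T_C^+,T_D^-$ and cutting off the corners at $AC,AD,AB,AE$. We orient it so that the corners in $T_B^+$ and $T_C^+$ are on its left. Its holonomy is
\begin{equation}\label{eq:hol}
\frac{T_B^+(AC)\;T_C^+(AB)}{T_D^-(AE)\;T_E^-(AD)},
\end{equation}
and its logarithmic holonomy is the corresponding signed sum of logarithms.

Name the cusps $X_1,X_0,P,Q,X_2$ in the order of the chain, so that $W$ is obtained by filling $P$ along $3$ and $Q$ along $4$. Indices $k$ are taken modulo $3$, and $T_k^\pm$ means $T_{X_k}^\pm$. Let $\gamma_k$ be the curve $\{X_{k+1},X_{k+2}\mid X_k,Q\}$ at $P$, and let $\gamma_k'$ be the curve $\{X_{k+1},X_{k+2}\mid X_k,P\}$ at $Q$.

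\begin{lemma}\label{lem:slopes}
The slope $3$ at $P$ is $\gamma_0+3\gamma_2$, and the slope $4$ at $Q$ is $\gamma_2'+4\gamma_0'$.
\end{lemma}

\begin{proof}
The cyclic permutation of the $X_k$ acts on the torus at $P$ with order three and permutes the oriented curves $\gamma_k$. Hence $\gamma_0+\gamma_1+\gamma_2=0$. The slopes $\gamma_k$ span a Farey triangle, and a rotation of order three preserves only one such triangle. The dihedral symmetries and \eqref{eq:swap} generate all permutations of the cusps, and they preserve $\{0,1,\infty\}$. So the $\gamma_k$ are the slopes $0,1,\infty$ in some order. The same holds for the $\gamma_k'$.

The transposition \eqref{eq:swap} of $X_0$ and $X_1$ fixes the slopes $\gamma_2$ and $\gamma_2'$. It acts by $\alpha\mapsto1-\alpha$ at $P$ and by $\alpha\mapsto\alpha/(\alpha-1)$ at $Q$, so $\gamma_2=\infty$ and $\gamma_2'=0$. The reflection of the chain that exchanges $P$ with $Q$ and $X_0$ with $X_2$ now gives $\gamma_0'=\infty$ and $\gamma_0=0$. Thus $\gamma_0+\gamma_2$ and $\gamma_2'+\gamma_0'$ both have slope $1$, and the lemma follows.
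\end{proof}

\subsection{The gluing equations}
For a complex number $z\neq0,1$ put $z_0=z$, $z_1=1/(1-z)$ and $z_2=1-1/z$, so that $z_0z_1z_2=-1$. Given four numbers $u^\pm$ and $v^\pm$, put $S_k^\pm=u_k^\pm+v_k^\pm$ and assign shapes as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{tetrahedron}&\text{pair of opposite edges}&\text{shape}\\ \hline
T_Q^\pm & PX_k,\ \ X_{k+1}X_{k+2} & u_k^\pm\\ \hline
T_P^\pm & QX_k,\ \ X_{k+1}X_{k+2} & 1/v_k^\pm\\ \hline
 & PQ,\ \ X_{k+1}X_{k+2} & -v_k^\pm/u_k^\pm\\
T_k^\mp & PX_{k+2},\ \ QX_{k+1} & u_k^\pm/S_k^\pm\\
 & PX_{k+1},\ \ QX_{k+2} & S_k^\pm/v_k^\pm
\end{array}
\]
Note the reversed sign in $T_k^\mp$. The orderings $(P,X_0,X_1,X_2)$, $(Q,X_0,X_2,X_1)$ and $(P,Q,X_{k+2},X_{k+1})$ orient the tetrahedra coherently. In each of them the edges from the first vertex carry shapes of the form $z_0,z_1,z_2$, as they must.

\begin{lemma}\label{lem:glue}
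Suppose that all these shapes lie in the upper half plane and that $S_k^++S_k^-=2$ for $k=0,1,2$. Then the edge equations hold with all angle sums equal to $2\pi$, and the cusps $X_k$ are complete. The holonomies of $\gamma_k$ and $\gamma_k'$ are $(u_k^+/u_k^-)^2$ and $(v_k^-/v_k^+)^2$.
\end{lemma}

\begin{proof}
Since $1-z_k=1/z_{k+1}$, the hypothesis gives
\begin{equation}\label{eq:star}
S_k^\mp=2-S_k^\pm=\frac{S_{k+1}^\pm}{u_{k+1}^\pm v_{k+1}^\pm}.
\end{equation}
Around each edge, multiply the three shapes formed from $u^\pm,v^\pm$ with one choice of sign. At $PQ$ and at $X_{k+1}X_{k+2}$ the product is $-1$. At $PX_k$ it is
\[
u_k^\pm\cdot\frac{u_{k+1}^\pm}{S_{k+1}^\pm}\cdot\frac{S_{k+2}^\pm}{v_{k+2}^\pm}=-\frac{S_{k+1}^\mp}{S_{k+1}^\pm},
\]
and at $QX_k$ it is the reciprocal of this. In every case the product over both signs is $1$. The ten angle sums are thus positive multiples of $2\pi$. They add up to $20\pi$, so each is $2\pi$.

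At $X_k$, formula \eqref{eq:hol} gives the curves $\{X_{k+1},X_{k+2}\mid P,Q\}$ and $\{X_{k+1},P\mid X_{k+2},Q\}$ the holonomies
\[
\frac{v_0^-v_1^-v_2^-}{u_0^-u_1^-u_2^-}=1\qquad\text{and}\qquad\frac{S_{k+2}^+}{S_{k+1}^-u_{k+2}^+v_{k+2}^+}=1.
\]
So this cusp is complete. The holonomies of $\gamma_k$ and $\gamma_k'$ are
\[
-\frac{S_{k+1}^-}{S_{k+2}^-}\cdot\frac{u_{k+2}^-u_k^+}{v_{k+1}^-v_k^+u_k^-}
\qquad\text{and}\qquad
-\frac{S_{k+2}^-}{S_{k+1}^-}\cdot\frac{u_{k+1}^-u_k^+v_k^-}{v_{k+2}^-v_k^+}.
\]
By \eqref{eq:star} we have $S_{k+1}^-=S_k^+u_{k+1}^-v_{k+1}^-$ and $S_{k+2}^-=S_k^+/(u_k^+v_k^+)$. Substituting these gives the stated values.
\end{proof}

\subsection{The hyperbolic structure on $W$}
Let
\[
g(\sigma)=\sigma^7+2\sigma^6-5\sigma^5-11\sigma^4+10\sigma^3+20\sigma^2-9\sigma-10.
\]
At $\sigma_*=1.339894+0.254916\,i$ we have $|g|<4\cdot10^{-6}$ and $|g'|>8$. A polynomial of degree $7$ has a root within $7|g/g'|$ of any point. So we may fix a root $\sigma$ of $g$ with $|\sigma-\sigma_*|<4\cdot10^{-6}$. Put
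\[
f=\sigma^3+\sigma^2-2\sigma-1,\qquad \tau=1-1/f.
\]
Let $s$ and $t$ be the solutions of $s+1/s=\sigma$ and $t+1/t=\tau$ of modulus greater than one, and define
\[
u^-=\frac{t(1+t^2)}{t-1},\qquad u^+=-\frac{u^-}{t^3},\qquad v^-=\frac{1+s^3}{1+s^4},\qquad v^+=sv^-.
\]

\begin{prop}\label{prop:W}
The manifold $W$ is hyperbolic. With $D$ the Bloch--Wigner dilogarithm,
\begin{equation}\label{eq:vol}
\vol(W)=\sum_{\pm}\Bigl(D(u^\pm)-D(v^\pm)+\sum_{k=0}^2D\bigl(-v_k^\pm/u_k^\pm\bigr)\Bigr)=8.40\ldots.
\end{equation}
\end{prop}

\begin{proof}
The definitions give the following identities.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & k=0 & k=1 & k=2\\ \hline
u_k^+/u_k^- & -t^{-3} & -t^2 & t\\
v_k^+/v_k^- & s & -s^3 & -s^{-4}\\
u_k^++u_k^- & \tau^2+\tau & 1-\frac1{\tau-1} & 1+\tau-\frac2\tau\\
v_k^++v_k^- & 1+\frac{\sigma}{\sigma^2-2} & 1-f & 1-\sigma+\frac1{\sigma-1}
\end{array}
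\]
Substituting $\tau=1-1/f$, we find that $S_k^++S_k^--2$ equals
\[
\frac{(\sigma+1)\,g(\sigma)}{f^2(\sigma^2-2)},\qquad 0,\qquad \frac{-\sigma\,g(\sigma)}{f(f-1)(\sigma-1)}
\]
for $k=0,1,2$. All three vanish.

What remains needs only approximate values. We have
\begin{align*}
t&\approx0.6132+1.2790\,i, & u^+&\approx0.4268+0.4095\,i, & u^-&\approx0.9202+1.4150\,i,\\
s&\approx0.7821+0.8890\,i, & v^+&\approx0.7685-0.8583\,i, & v^-&\approx-0.1156-0.9661\,i.
\end{align*}
Table~\ref{tab:angles} lists the arguments of the shapes. They all lie in $(0,\pi)$, so Lemma~\ref{lem:glue} applies.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c||c|ccc|c}
 & \multicolumn{3}{c|}{\text{arguments}} & \text{volume} & & \multicolumn{3}{c|}{\text{arguments}} & \text{volume}\\ \hline
T_Q^+ & 0.765 & 0.620 & 1.757 & 0.8371 & T_Q^- & 0.994 & 1.514 & 0.633 & 0.9035\\
T_P^+ & 0.841 & 1.307 & 0.994 & 0.9838 & T_P^- & 1.690 & 0.714 & 0.738 & 0.8711\\
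T_0^+ & 0.458 & 0.485 & 2.199 & 0.6175 & T_0^- & 1.536 & 1.124 & 0.481 & 0.8243\\
T_1^+ & 0.913 & 1.073 & 1.155 & 1.0059 & T_1^- & 1.214 & 0.799 & 1.129 & 0.9845\\
T_2^+ & 1.771 & 0.916 & 0.455 & 0.7707 & T_2^- & 0.391 & 0.552 & 2.198 & 0.6054
\end{array}
\]
\caption{Arguments of the shapes, to within $10^{-3}$, and volumes, to within $2\cdot10^{-4}$. For $T_P^\pm$ and $T_Q^\pm$ the order is $k=0,1,2$. For $T_k^\pm$ it is $PQ$, $PX_{k+2}$, $PX_{k+1}$.}
\label{tab:angles}
\end{table}

The holonomy of $\gamma_0+3\gamma_2$ is $t^{-6}t^6=1$, and that of $\gamma_2'+4\gamma_0'$ is $s^8s^{-8}=1$. So their logarithmic holonomies lie in $2\pi i\Z$. By \eqref{eq:hol} and Table~\ref{tab:angles}, the logarithmic holonomies of $\gamma_0,\gamma_2,\gamma_2',\gamma_0'$ have imaginary parts within $0.01$ of
\[
-0.459,\qquad 2.247,\qquad 0.511,\qquad -1.699.
\]
Hence the two filling curves of Lemma~\ref{lem:slopes} have logarithmic holonomies exactly $2\pi i$ and $-2\pi i$. The metric completion of our structure is therefore a complete hyperbolic structure on the interior of $W$. Its volume is the sum of the volumes of the ten tetrahedra, which is \eqref{eq:vol}. The entries of Table~\ref{tab:angles} add up to $8.4038$.
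\end{proof}

This finishes part (2) of the Theorem.

\subsection{Proof of the Corollary}
Volume strictly decreases under hyperbolic Dehn filling \cite[Theorem 6.5.6]{thurston}. So parts (1) and (2) of the Theorem give strict upper bounds. If a sequence of knots converges to a hyperbolic manifold $N$, then all but finitely many of them are hyperbolic and their volumes tend to $\vol(N)$ \cite{thurston,NZ}. By Proposition~\ref{prop:conv} the bounds are therefore suprema. For the values of $\vol(M_3)$ and $\vol(M_4)$ see \cite{MP,MPR}. \qed

\section{The number of components}\label{sec:min}

A link that describes a family need not be hyperbolic, so we must take its JSJ decomposition into account.

\begin{prop}\label{prop:rigid}
Let $K_n\subset S^3$ be knots converging to a hyperbolic manifold $N$ with $m$ cusps. Let $X$ be a compact orientable $3$-manifold bounded by at most $m$ tori. If infinitely many of the exteriors $E_n$ of the $K_n$ are fillings of $X$, then $X$ has exactly $m$ boundary tori. Moreover $X$ is obtained from $N$ by attaching cable spaces to some, possibly none, of its boundary tori.
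\end{prop}

\begin{proof}
Let $r$ be the least number of boundary tori of a manifold that has infinitely many $E_n$ as fillings. It suffices to prove the conclusion when $X$ has $r$ boundary tori, for it then follows that $r=m$.

We pass to subsequences freely. We may assume that every $E_n$ is a hyperbolic filling of $X$, and that the same torus $T_0\subset\partial X$ is always left unfilled. By minimality no slope on another torus is used infinitely often, so we may take the slopes on each torus to be pairwise distinct.

Since $X$ embeds in $S^3$, its spheres and tori separate. A sphere in $X$ bounds a ball in $E_n$ on the side away from $T_0$. By minimality that side contains no component of $\partial X$. So $X$ is irreducible, and its JSJ pieces are Seifert fibered or hyperbolic.

For a JSJ torus $T$, let $B_T$ be the part of $X$ cut off by $T$ that does not contain $T_0$, and let $B_T(n)\subset E_n$ be its filling. This is a submanifold of $S^3$ bounded by a torus. So it is a solid torus or the exterior of a nontrivial knot, and we may assume that the alternative does not depend on $n$.

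Suppose that $B_T(n)$ is a solid torus. Then $B_T$ contains a component of $\partial X$, since $T$ is incompressible in $X$. It contains only one, by minimality. Thus $B_T$ is the irreducible exterior of a knot in a solid torus with infinitely many solid torus surgeries. By Gabai and Berge \cite{gabai89,gabai90,berge91}, such a knot is a $0$-bridge braid, so $B_T$ is a cable space. As the winding number is nonzero, the meridians of the $B_T(n)$ are pairwise distinct slopes on $T$.

Let $H$ be the JSJ piece containing $T_0$. Form $H(n)\subset E_n$ from $H$ by attaching the adjacent filling solid tori, and those adjacent $B_T(n)$ that are solid tori. The slopes on each torus are pairwise distinct. So for large $n$ the manifold $H(n)$ is hyperbolic if $H$ is, and Seifert fibered if $H$ is.

Suppose that $H(n)$ has a boundary torus $T\neq T_0$. Then $H(n)$ has incompressible boundary, and so do the knot exteriors attached to it. Hence $T$ is incompressible in $E_n$, and so it is parallel to $T_0$ there. This gives $E_n\cong B_T(n)$. But $T$ is not parallel to $T_0$ in $X$, so some filled component of $\partial X$ lies outside $B_T$. Then $B_T$ has fewer than $r$ boundary tori, which contradicts minimality.

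Therefore $E_n=H(n)$. It follows that $H$ is hyperbolic with $r$ cusps, and that $X$ is $H$ with cable spaces attached. Now the $K_n$ converge to both $H$ and $N$. Fix a sufficiently small $\varepsilon>0$. By Thurston's Dehn surgery theorem, for large $n$ the cores of either filling are exactly the primitive closed geodesics of $E_n$ shorter than $\varepsilon$. So $H$ and $N$ are exteriors of the same link in $E_n$, and $H\cong N$.
\end{proof}

We can now complete the proof of the Theorem. Part (3) follows from Propositions~\ref{prop:conv} and \ref{prop:rigid}, since a hyperbolic link exterior has no cable space attached.

For part (4), suppose that $X$ is the exterior of a link with at most four components which describes all ten families. Apply Proposition~\ref{prop:rigid} to a sequence in family (V) converging to $M_4$. It shows that $X$ is $M_4$ with some cable spaces attached. Simplicial volume is additive along incompressible tori, vanishes on Seifert fibered spaces, and does not increase under Dehn filling \cite{soma}, \cite[\S6.5]{thurston}. So every hyperbolic filling of $X$ has volume at most $2\voct<7.33$. But by the Corollary there are sporadic knots of volume greater than $8$. This is a contradiction. \qed

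\begin{thebibliography}{99}

\bibitem{ALR} B.~Audoux, A.~G.~Lecuona and F.~Roukema, \emph{On hyperbolic knots in $S^3$ with exceptional surgeries at maximal distance}, Algebr. Geom. Topol. \textbf{18} (2018), 2371--2417.

\bibitem{bakerI} K.~L.~Baker, \emph{Surgery descriptions and volumes of Berge knots I: Large volume Berge knots}, J. Knot Theory Ramifications \textbf{17} (2008), 1077--1097.

\bibitem{bakerII} K.~L.~Baker, \emph{Surgery descriptions and volumes of Berge knots II: Descriptions on the minimally twisted five chain link}, J. Knot Theory Ramifications \textbf{17} (2008), 1099--1120.

\bibitem{BDH} K.~L.~Baker, B.~G.~Doleshal and N.~Hoffman, \emph{On manifolds with multiple lens space fillings}, Bol. Soc. Mat. Mex. \textbf{20} (2014), 405--447.

\bibitem{berge} J.~Berge, \emph{Some knots with surgeries yielding lens spaces}, manuscript (c.~1990), arXiv:1802.09722.

\bibitem{berge91} J.~Berge, \emph{The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$}, Topology Appl. \textbf{38} (1991), 1--19.

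\bibitem{DMM} A.~Deruelle, K.~Miyazaki and K.~Motegi, \emph{Networking Seifert surgeries on knots II: The Berge's lens surgeries}, Topology Appl. \textbf{156} (2009), 1083--1113.

\bibitem{DT} N.~M.~Dunfield and W.~P.~Thurston, \emph{The virtual Haken conjecture: experiments and examples}, Geom. Topol. \textbf{7} (2003), 399--441.

\bibitem{gabai89} D.~Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem{gabai90} D.~Gabai, \emph{$1$-bridge braids in solid tori}, Topology Appl. \textbf{37} (1990), 221--235.

\bibitem{greene} J.~E.~Greene, \emph{The lens space realization problem}, Ann. of Math. \textbf{177} (2013), 449--511.

\bibitem{MP} B.~Martelli and C.~Petronio, \emph{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem{MPR} B.~Martelli, C.~Petronio and F.~Roukema, \emph{Exceptional Dehn surgery on the minimally twisted five-chain link}, Comm. Anal. Geom. \textbf{22} (2014), 689--735; arXiv:1109.0903.

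\bibitem{NZ} W.~D.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{ras} J.~Rasmussen, \emph{Lens space surgeries and L-space homology spheres}, arXiv:0710.2531.

\bibitem{soma} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem{thurston} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1978--1980.

\end{thebibliography}

\end{document}
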